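\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Natural}{{\mathbb N}}
\newcommand{\Real}{{\mathbb R}}
\newcommand{\Complex}{{\mathbb C}}
\newcommand{\ud}{{\mathrm{d}}}
\newcommand{\Area}{{\mathrm{Area}}}
\newcommand{\WP}{{\mathtt{WP}}}
\newcommand{\HS}{{\mathtt{HS}}}

\title[A short proof of Liu's inequality]{A short proof of Liu's inequality\\ for virtual homological eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K20; Secondary 30F60}
\keywords{homological eigenvalue, finite cover, Weil--Petersson metric, harmonic form}

\begin{document}

\begin{abstract}
Yi Liu has bounded the growth of the homological Jensen square sum of a pseudo-Anosov automorphism, along cofinal finite covers, in terms of its Weil--Petersson translation length. We give a short proof of this theorem, based on the Gram--Schmidt process, the mean value property, and Bessel's inequality. A supplementary estimate improves the constant from $1/\sqrt{4\pi}$ to $1/\sqrt{12\pi}$, so Liu's inequality is always strict.
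\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f$ is a pseudo-Anosov automorphism of a closed, connected, oriented surface $S$ of genus at least $2$, and $\ell_\WP(f)$ is its Weil--Petersson translation length. This length controls the hyperbolic volume of the mapping torus $M_f$. By S.~Kojima and G.~McShane \cite{KM}, and by J.~Brock and K.~Bromberg \cite{BB},
\begin{equation}\label{volume}
\frac{\mathrm{Vol}(M_f)}{6\pi}\leq \frac{\ell_\WP(f)}{\sqrt{4\pi}}\times\sqrt{\mathrm{genus}(S)-1}.
\end{equation}
A different proof, with a better constant, has recently been given by C.~G.~Rudd \cite{Rudd}. By work of T.~T.~Q.~L\^e \cite{Le}, the left-hand side in turn bounds the growth of the homological Mahler measures of lifts of $f$ to finite covers.

These results led Y.~Liu \cite{Liu} to consider the \emph{Jensen square sum}
$$\mathbf{w}(P)=\sum_{j=1}^m\log^2\max(1,|\lambda_j|)$$
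of a monic polynomial $P$ with roots $\lambda_1,\dots,\lambda_m$. A sequence of regular finite covers $S'_n\to S$ is \emph{cofinal} if it converges to the universal cover, meaning that each nontrivial element of $\pi_1(S)$ lies in only finitely many of the subgroups $\pi_1(S'_n)$. For a tower, this says that the subgroups intersect trivially. For a general sequence, it is the hypothesis used in \cite[Lemma 5.2 and Remark 5.3]{Liu}; see also Remark \ref{cofinal} below.

Our purpose is to give a short proof of the main theorem of \cite{Liu}.

\begin{theorem}[Liu]\label{main}
Let $(S'_n)_{n\in\Natural}$ be a cofinal sequence of regular finite covers of $S$, and let $f'_n\colon S'_n\to S'_n$ be lifts of $f$. Write $P_n$ for the characteristic polynomial of $f'_n$ acting on $H_1(S'_n;\Complex)$. Then
$$\varlimsup_{n\to\infty}\sqrt{\frac{\mathbf{w}(P_n)}{[S'_n:S]}}\leq\frac{\ell_\WP(f)}{\sqrt{4\pi}}.$$
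\end{theorem}

The proof in \cite{Liu}, modeled on work of C.~T.~McMullen \cite{McMullen}, passes through the Siegel space. It computes Siegel translation lengths using symplectic normal forms. It then uses Royden's formula to compare the pulled-back Siegel metric with the Habermann--Jost metric \cite{HJ}. Finally, it invokes Kazhdan's theorem on limits of Bergman metrics. Our proof needs none of these results. It also gives an explicit bound for each individual cover, namely (\ref{finite}).

Liu suggests that the inequality is strict for many, if not all, pseudo-Anosov $f$, with a gap depending only on $f$. Since $\ell_\WP(f)>0$ by (\ref{volume}), the following supplement confirms this for all $f$.

\begin{theorem}\label{improved}
The inequality of Theorem \ref{main} holds with $\sqrt{12\pi}$ in place of $\sqrt{4\pi}$.
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. Choose a basis of cohomology in which the automorphism is triangular, and move a hyperbolic metric to its pullback. At each time, apply the Gram--Schmidt process to the harmonic representatives of the basis. The logarithms of the resulting lengths trace a curve in $\Real^m$ whose endpoints differ by $(\log|\lambda_j|)_j$. Each length is a minimum, so its derivative can be computed with the minimizing form held fixed. Bessel's inequality then bounds the speed of the curve by a multiple of the Weil--Petersson speed.

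The plan of following a Weil--Petersson path and applying the Cauchy--Schwarz inequality against the Bergman density is retained from \cite{Liu} and \cite{HJ}. The derivative that we compute is a form of the classical Ahlfors--Rauch variational formula, which G.~Forni \cite{Forni} used to estimate Lyapunov exponents. Orthogonalization along a flag is also a standard device in that subject. Lemma \ref{bessel} is the elementary upper bound in Kazhdan's theorem; compare \cite[Appendix]{McMullen} and \cite{BSW}. The simplification comes from applying these tools directly to the eigenvalues.

Section \ref{Sec-prelim} fixes notation. Section \ref{Sec-lemmas} proves two lemmas, from which Theorem \ref{main} is deduced in Section \ref{Sec-proof}. Section \ref{Sec-constant} proves Theorem \ref{improved}, and is not needed for Theorem \ref{main}.

\section{Preliminaries}\label{Sec-prelim}

We use the Riemannian description of the Teichm\"uller space, as the space of hyperbolic metrics on $S$ modulo diffeomorphisms isotopic to the identity; see \cite{Tromba}.

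\subsection{Horizontal families}
A smooth family of hyperbolic metrics $(g_t)_{t\in[0,1]}$ is \emph{horizontal} if $\dot g_t=2\,\mathrm{Re}\,q_t$, where $q_t$ is a quadratic differential holomorphic with respect to $g_t$. Every smooth path in the Teichm\"uller space is the projection of a horizontal family; see \cite{Tromba} or \cite[Section 1]{RT}. (The velocity of any smooth lift is such a term plus a Lie derivative, and one removes the latter by an isotopy.)

Put $\mu_t=\bar q_t/g_t$. In a conformal coordinate with $g_t=\sigma|\ud z|^2$, we have
$$\sigma\,|\ud z+\epsilon\mu_t\,\ud\bar z|^2=g_t+2\epsilon\,\mathrm{Re}\,q_t+O(\epsilon^2).$$
So $\mu_t$ is the harmonic Beltrami differential representing the velocity of the path. With the normalization of \cite{Liu}, the Weil--Petersson length of the path is
\begin{equation}\label{length}
L=\int_0^1\left(\int_S|\mu_t|^2\,\ud\Area\right)^{1/2}\ud t.
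\end{equation}
By definition, $\ell_\WP(f)$ is the infimal distance from a point to its image under $f$. It is therefore the infimum of $L$ over horizontal families satisfying $g_1=\phi^*g_0$ for some diffeomorphism $\phi$ isotopic to $f$.

\subsection{Norms of one-forms}
All $1$--forms are complex-valued. We write $|\alpha|$ for the pointwise norm, and $(\alpha,\beta)$ and $\|\alpha\|$ for the $L^2$ inner product and norm. A subscript $t$ indicates the metric $g_t$. By the Hodge theorem, each class in $H^1$ of a closed surface has a unique harmonic representative, which minimizes the $L^2$ norm in the class.

Along a horizontal family, let $A_t$ be the symmetric endomorphism of the cotangent bundle obtained from $\mathrm{Re}\,q_t$ by raising an index. Its eigenvalues are $\pm|\mu_t|$, so
\begin{equation}\label{pointwise}
|A_t\alpha|_t=|\mu_t|\,|\alpha|_t.
\end{equation}
As $\dot g_t$ is trace-free, the area form does not depend on $t$. The dual metric has derivative $-2A_t$. Hence, for any fixed smooth $1$--form $\alpha\neq0$,
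\begin{equation}\label{variation}
\frac{\ud}{\ud t}\log\|\alpha\|_t=-\frac{(A_t\alpha,\alpha)_t}{\|\alpha\|_t^2}.
\end{equation}

\section{Two lemmas on harmonic forms}\label{Sec-lemmas}

In this section, $\Sigma$ is a closed, connected, oriented surface of genus at least $2$, and $m=2\times\mathrm{genus}(\Sigma)$.

\begin{lemma}\label{flag}
Let $(g_t)$ be a horizontal family on $\Sigma$ with $g_1=\phi^*g_0$ for a diffeomorphism $\phi$, and let $P$ be the characteristic polynomial of $\phi$ on $H_1(\Sigma;\Complex)$. Suppose that $b\colon[0,1]\to[0,\infty)$ is continuous, and that
$$\sum_{j=1}^m(A_te_j,e_j)_t^2\leq b(t)$$
for every $t$ and every orthonormal basis $e_1,\dots,e_m$ of the $g_t$--harmonic $1$--forms. Then
$$\sqrt{2\,\mathbf{w}(P)}\leq\int_0^1\sqrt{b(t)}\,\ud t.$$
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_m$ of $H^1(\Sigma;\Complex)$ in which $\phi^*$ is triangular. Thus $\phi^*v_j\in\lambda_jv_j+V_{j-1}$, where $V_{j-1}$ is the span of $v_1,\dots,v_{j-1}$, and the $\lambda_j$ are the roots of $P$. Let $C_j$ be the set of smooth closed $1$--forms with class in $v_j+V_{j-1}$, and define
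$$u_j(t)=\min_{\alpha\in C_j}\,\log\|\alpha\|_t.$$
By the Hodge theorem, the minimum is attained at the $g_t$--harmonic form $\alpha_j(t)\in C_j$ orthogonal to the harmonic representatives of $V_{j-1}$. In particular, $\alpha_1(t),\dots,\alpha_m(t)$ are nonzero and mutually orthogonal.

We first find the displacement of the curve $u=(u_1,\dots,u_m)$ in Euclidean space. Since $\phi^*C_j=\lambda_jC_j$ and $\|\phi^*\alpha\|_1=\|\alpha\|_0$, we have
$$u_j(0)=\log|\lambda_j|+u_j(1).$$
The map $\phi^*$ preserves the cup product pairing up to sign, so the multiset of the moduli $|\lambda_j|$ is invariant under inversion. Therefore
$$|u(1)-u(0)|^2=\sum_j\log^2|\lambda_j|=2\,\mathbf{w}(P).$$

We next bound the speed of $u$. By (\ref{pointwise}) and (\ref{variation}), the functions $t\mapsto\log\|\alpha\|_t$ have a common Lipschitz constant, so $u$ is Lipschitz. Let $s\in(0,1)$ be a point where $u$ is differentiable. The function
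$$t\mapsto\log\|\alpha_j(s)\|_t-u_j(t)$$
is non-negative and vanishes at $t=s$, so its derivative vanishes there. By (\ref{variation}),
$$\dot u_j(s)=-(A_se_j,e_j)_s,\qquad\text{where }e_j=\alpha_j(s)/\|\alpha_j(s)\|_s.$$
These $e_j$ form an orthonormal basis of the $g_s$--harmonic forms. Hence $|\dot u|^2\leq b$ almost everywhere, and integration proves the lemma.
\end{proof}

\begin{lemma}\label{bessel}
Equip $\Sigma$ with a hyperbolic metric of injectivity radius at least $r>0$, and put $\rho=\tanh(r/2)$. Then any orthonormal harmonic $1$--forms $e_1,\dots,e_m$ satisfy
$$\sum_{j=1}^m|e_j(x)|^2\leq\frac1{2\pi\rho^2}\qquad\text{for all }x\in\Sigma.$$
\end{lemma}

\begin{proof}
Identify the ball of radius $r$ about $x$ with the disk $D=\{|z|<\rho\}$, carrying the metric $4|\ud z|^2/(1-|z|^2)^2$, and write $z=y_1+\sqrt{-1}\,y_2$. For $i=1,2$, let $k_{x,i}$ be the $1$--form equal to $\ud y_i/(2\pi\rho^2)$ on $D$ and to zero elsewhere. The $L^2$ inner product of $1$--forms is conformally invariant, so on $D$ it can be computed in the Euclidean metric. In particular, $\|k_{x,i}\|^2=1/(4\pi\rho^2)$.

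A harmonic form $\alpha$ restricts on $D$ to $a_1\ud y_1+a_2\ud y_2$ with $a_1,a_2$ harmonic functions. The mean value property gives $(\alpha,k_{x,i})=a_i(0)/2$. These are the components of $\alpha(x)$ in the orthonormal coframe $2\ud y_1,2\ud y_2$ at $x$. So, by Bessel's inequality,
\[
\sum_j|e_j(x)|^2=\sum_{i=1}^2\sum_j|(e_j,k_{x,i})|^2\leq\sum_{i=1}^2\|k_{x,i}\|^2=\frac1{2\pi\rho^2}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{Sec-proof}

Fix a horizontal family $(g_t)$ on $S$, of length $L$, such that $g_1=\phi^*g_0$ with $\phi$ isotopic to $f$. Pull it back to a horizontal family on $S'_n$, keeping the notation $g_t,\mu_t,A_t$. The isotopy from $f$ to $\phi$ lifts to an isotopy from $f'_n$ to a diffeomorphism $\phi_n$. Then $g_1=\phi_n^*g_0$ on $S'_n$, and $\phi_n$ has characteristic polynomial $P_n$.

Let $r_n>0$ be the infimum over $t$ of the injectivity radius of $(S'_n,g_t)$, and put $\rho_n=\tanh(r_n/2)$. For any orthonormal basis $(e_j)$ of the $g_t$--harmonic forms on $S'_n$, the Cauchy--Schwarz inequality, (\ref{pointwise}), and Lemma \ref{bessel} give
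$$\sum_j(A_te_j,e_j)_t^2\leq\sum_j\|A_te_j\|_t^2=\int_{S'_n}|\mu_t|^2\sum_j|e_j|_t^2\,\ud\Area\leq\frac{[S'_n:S]}{2\pi\rho_n^2}\int_S|\mu_t|^2\,\ud\Area.$$
By Lemma \ref{flag} and (\ref{length}), we obtain
\begin{equation}\label{finite}
\sqrt{\frac{\mathbf{w}(P_n)}{[S'_n:S]}}\leq\frac{L}{\sqrt{4\pi}\,\tanh(r_n/2)}.
\end{equation}

It remains to see that $r_n\to\infty$. Only finitely many nontrivial conjugacy classes of $\pi_1(S)$ have $g_0$--length below a given bound. By cofinality and normality, $\pi_1(S'_n)$ avoids them all for large $n$. So the length $s_n$ of the shortest essential loop in $(S'_n,g_0)$ tends to infinity. By compactness, there is $c>0$ with $g_t\geq c^2g_0$ on $S$ for all $t$. Hence $r_n\geq cs_n/2\to\infty$.

Let $n\to\infty$ in (\ref{finite}), and then take the infimum of $L$ over all families. This proves Theorem \ref{main}.\qed

\begin{remark}\label{cofinal}
The introduction of \cite{Liu} describes cofinality as triviality of $\bigcap_n\pi_1(S'_n)$. For sequences that are not nested, this has to be read as convergence to the universal cover, as it is in the proof there. Otherwise the statement fails, as the following example shows.

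Take filling simple closed curves $\beta,\gamma$ with algebraic intersection number $p\neq0$, and form the products of Dehn twists $f_k=T_\beta^kT_\gamma^{-1}$ for $k\geq1$. These are pseudo-Anosov \cite{Thurston}. They act on the span of $[\beta],[\gamma]$ with determinant $1$ and trace $2+kp^2$, so their Jensen square sums are unbounded. On the other hand, $T_\beta$ fixes a point $Y$ of the Weil--Petersson completion, obtained by pinching $\beta$ \cite{Masur}. Thus $\ell_\WP(f_k)\leq2d_\WP(X,Y)+d_\WP(X,T_\gamma^{-1}X)$ for any base point $X$, and this bound is independent of $k$. Fix a large $k$, and insert the trivial cover infinitely often into a cofinal tower of characteristic covers. The subgroups still intersect trivially, but the inequality fails for $f_k$.
\end{remark}

\section{Improving the constant}\label{Sec-constant}

The estimate $(Ae_j,e_j)^2\leq\|Ae_j\|^2$ does not use that $q$ is holomorphic. Using this gains a factor of $3$. The resulting constant $12\pi$ is familiar from the Weil--Petersson potential $12\pi\log(Z'(1)/\det\mathrm{Im}\,\tau)$ of P.~G.~Zograf and L.~A.~Takhtadzhyan \cite{ZT}, where $Z$ is the Selberg zeta function and $\tau$ the period matrix. We do not use their result.

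\begin{lemma}\label{third}
In the setting of Lemma \ref{bessel}, let $q$ be a holomorphic quadratic differential on $\Sigma$, with associated $\mu$ and $A$ as in Section \ref{Sec-prelim}. Then
$$\sum_j(Ae_j,e_j)^2\leq\frac1{6\pi\rho^4}\int_\Sigma|\mu|^2\,\ud\Area+\frac{\Area(\Sigma)\max|\mu|^2}{\pi\rho\sinh(r/2)}.$$
\end{lemma}

\begin{proof}
We consider Hilbert--Schmidt operators $R$ on the space of $L^2$ $1$--forms, and put $Q(R)=\langle RA,AR\rangle_\HS$. If $\Pi$ is the orthogonal projection onto the harmonic forms, then
$$\sum_j(Ae_j,e_j)^2\leq\|\Pi A\Pi\|_\HS^2=Q(\Pi).$$

With the notation of the proof of Lemma \ref{bessel}, define an integral operator $T$ by
$$(T\alpha)(x)=\sum_{i=1}^2(\alpha,k_{x,i})\,2\ud y_i|_x.$$
This does not depend on the choice of the coordinate $z$ centered at $x$, which is unique up to rotation. That proof shows $T\Pi=\Pi$ and
$$\|T\|_\HS^2=\int_\Sigma\sum_i\|k_{x,i}\|^2\,\ud\Area(x)=\frac{\Area(\Sigma)}{2\pi\rho^2}.$$
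The operator $T-\Pi=T(1-\Pi)$ is orthogonal to $\Pi$, and $\|\Pi\|_\HS^2=m>\Area(\Sigma)/2\pi$ by Gauss--Bonnet. Hence $\|\Pi\|_\HS\leq\|T\|_\HS$, and
$$\|T-\Pi\|_\HS^2=\|T\|_\HS^2-m\leq\frac{\Area(\Sigma)}{2\pi\sinh^2(r/2)}.$$
Since $A$ has operator norm $\max|\mu|$, it follows that
$$|Q(\Pi)-Q(T)|\leq2\max|\mu|^2\,\|T\|_\HS\,\|T-\Pi\|_\HS\leq\frac{\Area(\Sigma)\max|\mu|^2}{\pi\rho\sinh(r/2)}.$$

It remains to compute $Q(T)$. On the disk $D$ about $x$, let $A_{il}(z)$ be the real symmetric matrix of $A$ in the coframe $\ud y_1,\ud y_2$. The $i$--th components of $TA\alpha$ and $AT\alpha$ at $x$ are the inner products of $\alpha$ with $Ak_{x,i}$ and with $\sum_lA_{il}(0)k_{x,l}$, respectively. Thus
$$Q(T)=\int_\Sigma\sum_{i,l}A_{il}(0)\,(Ak_{x,i},k_{x,l})\,\ud\Area(x).$$
As $q$ is holomorphic, $A_{il}(z)$ is $(1-|z|^2)^2$ times a harmonic function. The mean value property on circles gives
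$$(Ak_{x,i},k_{x,l})=\frac1{4\pi^2\rho^4}\int_DA_{il}\,\ud y_1\ud y_2=\frac{A_{il}(0)}{4\pi^2\rho^4}\int_D(1-|z|^2)^2\,\ud y_1\ud y_2.$$
The last integral is at most $\pi/3$, and $\sum_{i,l}A_{il}(0)^2=2|\mu(x)|^2$. Therefore $Q(T)\leq(6\pi\rho^4)^{-1}\int_\Sigma|\mu|^2\,\ud\Area$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{improved}]
Keep the notation of Section \ref{Sec-proof}, and let $M$ be the maximum of $|\mu_t|$ over $S\times[0,1]$. Lemmas \ref{flag} and \ref{third}, applied to $S'_n$, give
$$\sqrt{\frac{2\,\mathbf{w}(P_n)}{[S'_n:S]}}\leq\int_0^1\left(\frac1{6\pi\rho_n^4}\int_S|\mu_t|^2\,\ud\Area+\frac{\Area(S)\,M^2}{\pi\rho_n\sinh(r_n/2)}\right)^{1/2}\ud t.$$
Since $r_n\to\infty$, the right-hand side tends to $L/\sqrt{6\pi}$. Divide by $\sqrt2$ and take the infimum of $L$.
\end{proof}

\end{document}
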